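\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\title{A short proof of the Cossidente--Pavese theorem on\\
Cameron--Liebler line classes admitting $\PGL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $q\equiv1\pmod 4$, Cossidente and Pavese constructed a Cameron--Liebler
line class of $\PG(3,q)$ with parameter $(q^2+1)/2$ admitting $\PGL(2,q)$,
which for $q\ge9$ belongs to none of the earlier infinite families. We give a
short proof of this theorem. The class is obtained from the Bruen--Drudge
class by subtracting the stars of $q+2$ points, a conic and the pole of its
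plane, and adding the line sets of their polar planes. This description needs
no orbit computations. It also shows that the stabiliser of the class in
$\PGL(4,q)$ is exactly $\PGL(2,q)\times C_2$ for $q\ge 9$.
\end{abstract}

\section{Introduction}

A \emph{spread} of $\PG(3,q)$ is a set of $q^2+1$ pairwise disjoint lines; it
partitions the points. A set of lines is a \emph{Cameron--Liebler line class
with parameter $x$} if it contains exactly $x$ lines of every spread~\cite{CL}.
We call two classes \emph{equivalent} if a collineation or a correlation maps
one to the other or to the complement of the other.

Before~\cite{CP}, four infinite families with parameter $(q^2+1)/2$ were
known (see \cite[Section~2]{CP}):
\begin{enumerate}
\item[(I)] the classes of Bruen and Drudge~\cite{BD};
\item[(II)] the classes derived from (I) by Cossidente and Pavese~\cite{CP17}
and by Gavrilyuk, Matkin and Penttila~\cite{GMP};
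\item[(III)] the classes derived from (I) by Cossidente and
Pavese in~\cite{CP19};
\item[(IV)] the classes obtained by adding all lines on a point, or all lines
in a plane, to the classes with parameter $(q^2-1)/2$ of De~Beule, Demeyer,
Metsch and Rodgers~\cite{DDMR} and Feng, Momihara and Xiang~\cite{FMX}.
\end{enumerate}
To distinguish a class from (I)--(III), we use only that each of their members
is invariant under a subgroup of $\PGL(4,q)$ of order $q^2$. This is immediate
from their definitions in \cite[Sections~2 and~3]{CP19}. Those definitions
depend only on the two forms $X_1^2-\omega X_2^2+X_3X_4$ and $X_4$, where
$\omega$ is a non-square, and both forms are preserved by the group of maps
\[
X\mapsto\bigl(X_1-aX_4,\ X_2-bX_4,\
X_3+2aX_1-2\omega bX_2+(\omega b^2-a^2)X_4,\ X_4\bigr),\qquad a,b\in\F_q .
\]

\begin{theorem}
Let $q\equiv1\pmod4$ be a prime power. There is a Cameron--Liebler line class
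$\cL$ of $\PG(3,q)$ with parameter $(q^2+1)/2$ that is invariant under a
subgroup $\Gamma\cong\PGL(2,q)\times C_2$ of $\PGL(4,q)$. If $q\ge9$, then
$\Gamma$ is the full stabiliser of $\cL$ in $\PGL(4,q)$, and $\cL$ is not
equivalent to any member of {\rm(I)--(IV)}.
\end{theorem}

\paragraph{Previous work.}
Existence, invariance under $\PGL(2,q)$ and non-equivalence form the main
theorem of Cossidente and Pavese~\cite{CP}, and our class is theirs (see
Section~\ref{sec:compare}). Their proof is the only one we know of;
see~\cite{Ih} for a survey of the area. It determines the $q+4$ point orbits
and $3q+5$ line orbits of $\PGL(2,q)$, and the incidences of eight line orbits
with seven types of points and seven types of planes. It then computes eight
intersection numbers for each of thirteen types of lines, and applies the
theorem of Bruen and Drudge. Non-equivalence is obtained by comparing the
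numbers of lines on points and in planes with those of the earlier families.

\paragraph{What is new.}
We replace this analysis by a single identity, \eqref{eq:key} below, which is
checked for a tangent and for a secant. Summing it over a spread shows that
$\cL$ is a Cameron--Liebler line class. Summing it over the lines on a point
gives the stabiliser, which is not determined in~\cite{CP}, and
non-equivalence follows from the order of that group. We also prove the
required case of the Bruen--Drudge theorem, so the only other inputs are
textbook facts about quadrics.

The idea of trading the lines on a point for the lines in a plane, and
checking the result on spreads, is due to Gavrilyuk, Matkin and Penttila
\cite[Lemma~2.1]{GMP}, who use one point of the quadric and its tangent
plane. We make $q+2$ such trades at once, counting lines with multiplicity.
The trade at the pole cancels the excess multiplicities created by the trades
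along the conic. Writing a class as a linear combination of stars and planes
is a standard point of view; see~\cite{FI}.

\section{The construction}

Throughout, $q\equiv1\pmod 4$. We write $[E]$ for $1$ if the statement $E$
holds and $0$ otherwise. Let $Q$ be an elliptic quadric of $\PG(3,q)$, with
quadratic form $F$ and polarity $\perp$. We use the following standard
facts~\cite{Hi}.
\begin{itemize}
\item $Q$ has $q^2+1$ points. A line meets $Q$ in $0$, $1$ or $2$ points, and
is called \emph{external}, \emph{tangent} or \emph{secant} accordingly.
\item If $P\in Q$, then $P^\perp\cap Q=\{P\}$, and the tangents at $P$ are the
$q+1$ lines through $P$ in $P^\perp$. If $P\notin Q$, then $P\notin P^\perp$,
and $P^\perp\cap Q$ is a conic with $q+1$ points.
\item The polarity interchanges secants with external lines, and permutes the
tangents at each point of $Q$.
\end{itemize}

Fix a point $U=\langle u\rangle\notin Q$, and put
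\[
\pi=U^\perp,\qquad C=\pi\cap Q,\qquad H=C\cup\{U\}.
\]
Colour a point $\langle v\rangle\notin Q$ \emph{black} if $F(v)/F(u)$ is a
square, and \emph{white} otherwise. Thus $U$ is black. On a tangent
$\langle r,v\rangle$ at $\langle r\rangle$ we have $F(v+tr)=F(v)$ for all $t$.
So its $q$ points off $Q$ have the same colour, which we call the colour of
the tangent. The Bruen--Drudge class is
\[
\cD=\{\text{secants}\}\cup\{\text{black tangents}\}.
\]
The first lemma is known: see \cite[Section~3]{CP19} for (a) and \cite{BD}
for (b).

\begin{lemma}\label{lem:BD}
{\rm(a)} For every line $\ell$, we have $\ell\in\cD$ if and only if
$\ell^\perp\notin\cD$.

{\rm(b)} Every spread has exactly $(q^2+1)/2$ lines in $\cD$.
\end{lemma}

\begin{proof}
(a) We must show that polar tangents $\ell=\langle r,v\rangle$ and
$\ell^\perp=\langle r,w\rangle$ at a point $\langle r\rangle$ have different
colours. Suppose not. As $-1$ is a square, we can scale $w$ so that
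$F(w)=-F(v)$. Since $v\perp w$, we get $F(v+w)=0$. Also $v+w\perp r$, so $v+w$
is a multiple of $r$. Then $v$ is orthogonal to both $v+w$ and $w$, hence to
itself, contradicting $F(v)\neq0$.

(b) A secant or external line has equally many black and white points. Indeed,
the restriction of $F$ to it is equivalent to $xy$ or to the norm form of
$\F_{q^2}/\F_q$, and so takes all nonzero values equally often. By (a), half
of the tangents at a point of $Q$ are black. Considering all lines through
that point, we see that $\PG(3,q)$ has equally many black and white points.
Hence every spread has equally many black and white tangents. It also has
equally many secants and external lines, because its $q^2+1$ lines partition
the $q^2+1$ points of $Q$. So exactly half of its lines are in $\cD$.
\end{proof}

Now define
\[
\cA=\{\text{secants meeting }H\}\cup\{\text{tangents through }U\},
\qquad
\cL=(\cD\setminus\cA)\cup\cA^\perp .
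\]
As $U$ is black, $\cA\subseteq\cD$. So $\cL$ arises from $\cD$ by replacing
some lines with their polars. Like $\cD$, it contains exactly one line of each
pair $\{\ell,\ell^\perp\}$.

\begin{lemma}\label{lem:key}
For every line $\ell$,
\begin{equation}\label{eq:key}
[\ell\in\cL]=[\ell\in\cD]-|\ell\cap H|+|\ell^\perp\cap H| .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\ell$ by $\ell^\perp$ turns each side into $1$ minus itself. So we
may assume that $\ell\in\cD$, and we must show that
$\delta:=|\ell\cap H|-|\ell^\perp\cap H|$ equals $[\ell\in\cA]$.

Let $\ell$ be a black tangent. Then $\ell^\perp$ meets $Q$ in the same point as
$\ell$, and it misses $U$ because it is white. So $\delta=[U\in\ell]$, as
required.

Let $\ell$ be a secant. Then $\ell^\perp$ misses $C$, and it contains $U$
exactly when $\ell\subset\pi$. If $\ell\subset\pi$, then $\ell\in\cA$ and
$\delta=2-1=1$. Otherwise $\delta=|\ell\cap H|$. This is at most $1$, because a
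line joining two points of $H$ either lies in $\pi$ or is a tangent through
$U$. So again $\delta=[\ell\in\cA]$.
\end{proof}

\begin{proof}[Proof of the Theorem: existence]
Let $\cS$ be a spread. The polarity maps disjoint lines to disjoint lines, so
$\cS^\perp$ is a spread too. Therefore
\[
\sum_{\ell\in\cS}|\ell\cap H|=|H|=\sum_{\ell\in\cS}|\ell^\perp\cap H| ,
\]
and summing \eqref{eq:key} over $\cS$ gives
$|\cS\cap\cL|=|\cS\cap\cD|=(q^2+1)/2$.

Let $\Gamma$ be the stabiliser of $Q$ and $U$ in $\PGL(4,q)$. Each element of
$\Gamma$ is induced by a unique linear map fixing $u$. This map preserves $Q$,
so it multiplies $F$ by a scalar, and evaluation at $u$ shows that the scalar
is $1$. Thus $\Gamma$ is the group of isometries of $F$ fixing $u$, which is
the orthogonal group of the nondegenerate $3$-space $u^\perp$. By a classical
isomorphism~\cite[Chapter~11]{Ta},
\[
\Gamma\cong \mathrm O(3,q)=\mathrm{SO}(3,q)\times\{\pm1\}
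\cong\PGL(2,q)\times C_2 .
\]
This group preserves $Q$, $U$, $H$, the polarity and the colours, so it
preserves $\cL$.
\end{proof}

\section{The stabiliser and non-equivalence}

Let $d(P)$ be the number of lines of $\cL$ through the point $P$.

\begin{lemma}\label{lem:deg}
The number $e(P)=2d(P)/(q+1)$ equals $1$ on $C$, equals $2q-3$ on
$Q\setminus C$, and satisfies $q-4\le e(P)\le q+4$ off $Q$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:key} over the lines $\ell$ through $P$. Each of the $q+2$ points
$X\in H$ lies on $1+(q^2+q)[X=P]$ of these lines. The condition
$X\in\ell^\perp$, that is, $\ell\subset X^\perp$, holds for
$(q+1)[X\in P^\perp]$ of them. Hence
\[
d(P)=d_0(P)-(q+2)-(q^2+q)[P\in H]+(q+1)\,|P^\perp\cap H| ,
\]
where $d_0(P)$ counts the lines of $\cD$ through $P$.

If $P\in Q$, then $P$ is on $q^2$ secants and $(q+1)/2$ black tangents, so
\[
e(P)=2q-3-2q\,[P\in C]+2\,|P^\perp\cap H| .
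\]
Here $P^\perp\cap H$ is $\{P,U\}$ if $P\in C$, and is empty otherwise. This
gives the values $1$ and $2q-3$.

If $P\notin Q$, then $P$ is on $q+1$ tangents, all of the colour of $P$, and
hence on $(q^2-q)/2$ secants. So
\begin{equation}\label{eq:off}
e(P)=q-4+2\,[P\text{ is black}]-2q\,[P=U]+2\,|P^\perp\cap H| .
\end{equation}
For $P=U$ this equals $q$. For $P\ne U$, the line $P^\perp\cap\pi$ contains at
most two points of $C$. So $|P^\perp\cap H|\le3$, and the bounds follow.
\end{proof}

\begin{proof}[Proof of the Theorem: the case $q\ge9$]
Now $1<q-4$ and $q+4<2q-3$. By Lemma~\ref{lem:deg}, the function $d$ attains
its minimum exactly on $C$ and its maximum exactly on $Q\setminus C$. So an
element of $\PGL(4,q)$ preserving $\cL$ preserves $C$ and $Q$. It therefore
fixes the plane $\pi$ spanned by $C$, and its pole $U$. Thus the stabiliser of
$\cL$ in $\PGL(4,q)$ is $\Gamma$.

Collineations and correlations normalise $\PGL(4,q)$, and a class has the same
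stabiliser as its complement. So equivalent classes have stabilisers of the
same order in $\PGL(4,q)$. Since $|\Gamma|=2q(q^2-1)$ is not divisible by
$q^2$, the class $\cL$ is not equivalent to a member of (I), (II) or (III).

A class equivalent to a member of (IV) contains all or none of the lines on
some point or in some plane. For $\cL$ there is no such point, since
$0<d(P)<q^2+q+1$ by Lemma~\ref{lem:deg}. There is no such plane either, since
the polarity maps $\cL$ to its complement. This completes the proof.
\end{proof}

\section{Comparison with the original description}\label{sec:compare}

Nothing in this section is needed for the Theorem. References to \cite{CP} and
\cite{CP19}, here and above, follow their arXiv versions.

\paragraph{The class is the same.}
Take $F=X_1X_3-X_2^2+\lambda X_4^2$ with $\lambda$ a non-square, and
$U=(0,0,0,1)$. Then $\cD$ is the class in \cite[Theorem~3.14]{CP}. Cossidente
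and Pavese remove four of the line orbits of \cite[Lemma~3.6]{CP} from it and
insert four others. The planes $R^\perp$ with $R\in C$ are the tangent planes
of their cone with vertex $U$ and base $C$, so in terms of $Q$ these orbits
are as follows.
\begin{center}
\small
\begin{tabular}{ll|ll}
\multicolumn{2}{c|}{removed}&\multicolumn{2}{c}{inserted}\\ \hline
$\cL_1'$& tangents through $U$ & $\cL_1$& tangents in $\pi$\\
$\cL_2'$& secants through $U$ & $\cL_2$& external lines in $\pi$\\
$\cL_3$& secants in $\pi$ & $\cL_3'$& external lines through $U$\\
$\cL_4'$& secants on exactly one $R\in C$ &
$\cL_4$& external lines in exactly one $R^\perp$, $R\in C$
\end{tabular}
\end{center}
The left column makes up $\cA$, and each set on the right is the polar of the
set on its left. So their class is $\cL$.

\paragraph{The characters.}
The exact lists in \cite[Propositions~4.2 and~4.3]{CP} also follow
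from~\eqref{eq:off}. Let $q\ge9$. The value $e(P)=q+4$ would require a black
point $P\in\pi$ and a point $R\in P^\perp\cap C$. But then $PR$ is a tangent in
$\pi$, which is white because its polar contains $U$. So this value does not
occur. Next, a non-tangent line $m$ through $U$ has points
$P\notin\pi\cup\{U\}$ of both colours, and for them
$P^\perp\cap H=m^\perp\cap Q$. This gives $e(P)=q-4$ and $q-2$ when $m$ is
secant, and $e(P)=q$ and $q+2$ when $m$ is external. Hence the values of $d$
are exactly
\[
\tfrac{q+1}{2}\cdot\{\,1,\ q-4,\ q-2,\ q,\ q+2,\ 2q-3\,\}.
\]
The plane $P^\perp$ contains $q^2+q+1-d(P)$ lines of $\cL$, which gives the
list for planes.

\paragraph{The case $q=9$.}
In~\cite{CP}, the class is separated from (III) by its planes with $(3q+5)/2$
lines. For $q=9$ this number equals $q(q-1)/2-2(q+1)$, a value that arises in
the case analysis of planes for (III) in \cite[Section~3]{CP19}. (The list
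stated there, and quoted in~\cite{CP}, has $q(q+1)/2-2(q+1)$ in its place.) So
that comparison needs extra care when $q=9$. Our argument does not use these
lists and treats all $q\ge 9$ alike.

\end{document}
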